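# Uniformly accurate waveforms for extreme mass-ratio inspirals via decomposition of voices into notes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The waveform of an extreme mass-ratio inspiral (EMRI) is a sum of slowly evolving "voices," which are usually carried to the frequency domain with an extended stationary phase approximation (SPA). We show that when a voice's frequency turns over, this approximation has a mismatch at least of order $\varepsilon^{1/3}$, where $\varepsilon$ is the mass ratio, however many derivatives are kept. We remove this floor by decomposing each voice into "notes": Gaussians with quadratic phase, whose weights follow from a short iteration. With $P$ notes overlapping at each moment, the error is at most $200\sqrt P\,4^{-P}$ times a bound on the voice's amplitude. The resulting Fourier transform is explicit, needs no root finding, and is uniformly valid through any pattern of turning points and at the ends of the signal. An analytic voice needs $O(\varepsilon^{-1/3})$ notes, up to logarithms. We prove that this exponent is optimal, and that the usual time-frequency bases need at least of order $\varepsilon^{-1/2}$ terms. The decomposition also gives the overlap of a voice with preprocessed data in $O(\varepsilon^{-1/3})$ operations, up to logarithms.

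## I. Introduction

### A. Extreme mass-ratio inspirals and their voices

A compact body of mass $\mu$ spiraling into a black hole of mass $M\gg\mu$ completes of order $1/\varepsilon$ strong-field orbits, where $\varepsilon=\mu/M$. LISA will measure these systems precisely, provided that templates can be made both accurate and fast.

Hughes, Warburton, Khanna, Chua and Katz [1] organized the adiabatic waveform of a generic Kerr inspiral as a sum of voices. Each voice has an amplitude and a frequency that change only on the inspiral timescale. This structure underlies the FastEMRIWaveforms models [2,3], and it persists at post-adiabatic order [4].

### B. Stationary phase and time-frequency methods

Many voices rise in frequency and then fall, and the standard SPA diverges where they turn. Reference [1] obtained a finite result by keeping the cubic term in the phase. Speri et al. [2] implemented that formula and found median mismatches of $4\times10^{-6}$ to $10^{-5}$ for Hann-windowed Schwarzschild waveforms. Neither work bounds its error.

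The classical treatment of an isolated turning point is the Airy expansion of Chester, Friedman and Ursell [5]. Loutrel [6] applied Airy methods to eccentric Keplerian orbits. Such expansions must be replaced when a turning point approaches another one, or approaches the end of the signal. Recent models often transform the troublesome harmonics numerically instead [7,8].

Time-frequency methods are the main alternative. For a data stream of $N\propto1/\varepsilon$ samples, a voice occupies of order $\sqrt N$ wavelet pixels [8,9]. Tenorio and Gerosa [10] use of order $N^{1/3}$ segments with quadratic phase. Each segment requires a sum over the frequency bins that it sweeps, so the total work is at least of order $\sqrt N$.

### C. This paper

We give a representation of a voice that is arbitrarily accurate in both time and frequency, and whose length scales optimally with $\varepsilon$.

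First, we compute the power that a voice places beyond its turning frequency, where the formula of Ref. [1] vanishes. This gives a mismatch floor of order $\varepsilon^{1/3}$. We also show that Kerr voices can cross one frequency three times, whereas Refs. [1,2] allow at most two crossings. For some spins the extended SPA is itself singular.

Second, we write each voice as a sum of Gaussian notes and prove an explicit error bound, Eq. (4.4). This is our main result. It leads to a frequency-domain waveform with relative error $\delta$ built from

$$
O\!\left(\varepsilon^{-1/3}L^{2/3}+L^2\right)\ \text{notes},\qquad L=\ln\frac1{\varepsilon\delta}. \tag{1.1}
$$

The mismatch can therefore be made smaller than any power of $\varepsilon$ at logarithmic cost. Notes with cubic phase lower the exponent $1/3$ to $1/4$.

Finally, we prove that both exponents are optimal for their class of notes. We use the decomposition to reduce the cost of matched filtering from $N^{1/2}$ to $N^{1/3}$ per voice, up to logarithms.

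Several ingredients are borrowed. Our notes are the chirplets of signal processing [11]. The $N^{1/3}$ scaling of piecewise quadratic phase approximations is known from chirplet searches [12,13] and from Ref. [10]. With a fixed amplitude on each segment, those approximations improve only as a power of the number of segments. Sums of Gaussians on a grid, and their improvement by iterating on the residual, come from Refs. [14,15]. Error functions were used to describe the abrupt end of an inspiral in Ref. [16].

To our knowledge, what is new here is the exponentially accurate expansion at the $N^{1/3}$ scale, its uniform error bound, and the consequences for EMRIs listed above. All results are analytic. We have not implemented the method.

### D. Organization of this paper

Section II fixes notation and recalls the extended SPA, and Sec. III establishes its limits. Section IV constructs the notes and proves the time-domain bound. Section V gives the frequency-domain waveform. Section VI treats optimality and matched filtering, and Sec. VII concludes. Three estimates used in Sec. IV are proved in the appendices. We set $G=c=M=1$.

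## II. Voices in time and frequency

This section reviews material from Ref. [1]. The waveform is a sum over mode indices $(l,m,k,n)$ of terms

$$
h(t)=H(t)e^{-i\Phi(t)},\qquad F(t)\equiv\frac{\dot\Phi}{2\pi}=\frac{m\Omega_\phi+k\Omega_\theta+n\Omega_r}{2\pi}, \tag{2.1}
$$

where $\Omega_{\phi,\theta,r}$ are the orbital frequencies. We observe the voice on an interval $I=[t_a,t_b]$ of length $T$, which ends before the last stable orbit. Its Fourier transform is

$$
\tilde h(f)=\int_I h(t)\,e^{2\pi ift}\,dt. \tag{2.2}
$$

Statements about scaling with $\varepsilon$ refer to the two-timescale form

$$
H=\hat H(\varepsilon t),\qquad \Phi=\varepsilon^{-1}\hat\Phi(\varepsilon t), \tag{2.3}
$$

with $\hat H$, $\hat\Phi$ and the interval $\varepsilon I$ held fixed.

We write $\|\cdot\|$ for the $L^2$ norm, which is the same in time and in frequency. The mismatch of $h$ and $h'$ is $1-|\langle h,h'\rangle|/(\|h\|\,\|h'\|)$, as for a flat noise spectrum. A relative error $\delta<1$ gives a mismatch of at most $\delta^2$. Our scalings also hold for any spectrum that is bounded above and below in the band of interest.

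The extended SPA of Ref. [1] is

$$
\tilde h_{\rm SPA}(f)=\frac2{\sqrt3}\sum_{t:\,F(t)=f}H\,e^{i(2\pi ft-\Phi)}\,\frac{i\dot F}{|\ddot F|}\,e^{-iX}K_{1/3}(-iX),\qquad X=\frac{2\pi\dot F^3}{3\ddot F^2}. \tag{2.4}
$$

The sum runs over real times. Each term has magnitude of order $|H|\min(|\dot F|^{-1/2},|\ddot F|^{-1/3})$.

## III. Limits of the stationary phase approximation

### A. Power beyond the turning frequency

Let $\hat H$ be $C^1$ and $\hat\Phi$ be $C^3$. Suppose that $F$ attains its maximum $F_*$ only at an interior time $t_*$, with $\ddot F_*<0$ and $H_*\ne0$. Equation (2.4) then vanishes for $f>F_*$, but the true transform does not.

Define $\tau=(\pi|\ddot F_*|)^{-1/3}\propto\varepsilon^{-2/3}$. Put $t=t_*+\tau y$ and $f=F_*+\xi/(2\pi\tau)$, with $\xi>0$. Up to a phase, $\tilde h=\tau U(\xi)$, where

$$
U(\xi)=\int He^{i\psi(y)}dy,\qquad \psi(0)=0,\qquad \psi'=\xi+2\pi\tau\,[F_*-F(t)]. \tag{3.1}
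$$

The maximum is unique and nondegenerate. Hence $\psi'\ge\xi+cy^2$ and $|\psi''|\le C|y|$ on the whole range of integration, with positive constants independent of $\varepsilon$. The total variation of $H$ is also independent of $\varepsilon$.

One integration by parts now bounds the contribution from $|y|>Y$ by $C'/(\xi+cY^2)$, for every $Y\ge0$. On $|y|\le Y$, the integrand converges uniformly to $H_*e^{i(\xi y+y^3/3)}$ as $\varepsilon\to0$. It follows that $U\to2\pi H_*{\rm Ai}(\xi)$.

The choices $Y=0$ and $Y=1$ give $|U|\le C''\min(1,1/\xi)$, so dominated convergence applies to $\int|U|^2d\xi$. Since $(\xi\,{\rm Ai}^2-{\rm Ai}'^2)'={\rm Ai}^2$, we find

$$
\int_{F_*}^\infty|\tilde h|^2df=2\pi\,{\rm Ai}'(0)^2\,|H_*|^2\,\tau\,[1+o(1)],\qquad 2\pi\,{\rm Ai}'(0)^2\simeq0.421. \tag{3.2}
$$

A template that misses a fraction $w$ of the power has overlap at most $\sqrt{1-w}$, and so has mismatch at least $w/2$. Any approximation that vanishes for $f>F_*$ therefore obeys

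$$
\text{mismatch}\ \ge\ [1+o(1)]\,\frac{\pi\,{\rm Ai}'(0)^2\,|H_*|^2}{(\pi|\ddot F_*|)^{1/3}\int_I|H|^2dt}\ \propto\ \varepsilon^{1/3}. \tag{3.3}
$$

Keeping more derivatives at the real stationary points cannot help. This is a bound for a single voice. Its effect on a full waveform depends on how loud the turning voices are, and it is reduced by a window that suppresses the late inspiral.

### B. Triple crossings and degenerate turning points

In the limit of small eccentricity and inclination, prograde orbits of radius $r$ about a hole of spin $a$ have [17]

$$
\Omega_\phi=\frac1{r^{3/2}+a},\qquad
\frac{\Omega_\theta^2}{\Omega_\phi^2}=1-\frac{4a}{r^{3/2}}+\frac{3a^2}{r^2},\qquad
\frac{\Omega_r^2}{\Omega_\phi^2}=1-\frac6r+\frac{8a}{r^{3/2}}-\frac{3a^2}{r^2}. \tag{3.4}
$$

Consider the voice $(m,k,n)=(-2,4,-1)$, with $\omega\equiv2\pi F=4\Omega_\theta-2\Omega_\phi-\Omega_r$. For $a=0.92$, the last stable orbit is at $r\simeq2.18$, and substitution gives:

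| $r$ | 4 | 2.89 | 2.25 | 2.21 |
|---|---|---|---|---|
| $\omega$ | 0.0933 | 0.1091 | 0.1055 | 0.1084 |

As $r$ shrinks, this voice passes through $\omega=0.107$ at least three times.

Now vary the spin over $0\le a\le0.92$, and let $\mathcal G=r^{5/2}\partial_r\omega$. Uniformly in $a$, we have $\mathcal G\to-3/2$ as $r\to\infty$. Also $\mathcal G\to-\infty$ at the last stable orbit, where $\Omega_r^2$ has a simple zero. For $a=0$,

$$
\mathcal G=-\frac32\left[2-\frac{1-8/r}{\sqrt{1-6/r}}\right]<-\frac32 . \tag{3.5}
$$

For $a=0.92$, the table shows that $\mathcal G$ is positive somewhere.

At some intermediate spin, therefore, $\mathcal G$ has an interior maximum equal to zero. There $\partial_r\omega=\partial_r^2\omega=0$, so $\dot F=\ddot F=0$. Equation (2.4) diverges at this point, although $|\tilde h|\le\int_I|H|\,dt$.

Both arguments use only strict inequalities on a compact range of radii. They persist at small nonzero eccentricity and inclination, where this voice is weak but present. A formula meant for all voices must therefore handle merging turning points.

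## IV. Voices as sums of notes

### A. Nodes and notes

Choose an odd integer $P=2p+1\ge11$, and a degree $q=2$ or $3$. Choose also a "clock" $t=\mathcal T(z)$, which maps an interval $Z$ onto $I$. Its rate is $\Delta(z)=d\mathcal T/dz$. The nodes are the times $t_j=\mathcal T(j)$ for integer $j$, so $\Delta$ is the local node spacing. A subscript $w$ denotes evaluation at $z=w$.

The note centered at $w$ is

$$
g_w(t)=\gamma\!\left(\frac{t-t_w}{\Delta_w}\right)\exp\left[-i\sum_{\nu=0}^q\frac{\Phi^{(\nu)}_w}{\nu!}(t-t_w)^\nu\right],\qquad
\gamma(x)=\sqrt{\frac2P}\,e^{-2\pi x^2/P}. \tag{4.1}
$$

Here $\Phi^{(\nu)}=d^\nu\Phi/dt^\nu$. The envelope $\gamma$ has unit integral.

Let $D(r)$ be the set of complex $z$ within distance $r$ of $Z$. We require three conditions on $D\equiv D(P^2/3)$:

**(i)** $\mathcal T$, $H$ and $\Phi$ are holomorphic functions of $z$, with $|H|\le A$ and $\Delta\neq0$. On the real axis, $\mathcal T$ and $\Phi$ are real and $\Delta>0$.

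**(ii)** $|\Delta^{-1}d\Delta/dz|\le1/[10(P+1)]$.

**(iii)** $|\Delta^{q+1}\Phi^{(q+1)}|\le\kappa_q/P^q$, where $\kappa_2=7/2$ and $\kappa_3=25$.

For a voice that is analytic near $I$, these conditions are met by any sufficiently fine uniform clock. Condition (ii) also lets the nodes crowd together geometrically toward the end of inspiral. Nothing is assumed about the sign or the zeros of $F$, $\dot F$ or $\ddot F$.

### B. The weights and the error bound

Start from $u^{(0)}_i=H_i$, and repeat the banded update

$$
u^{(\nu+1)}_i=u^{(\nu)}_i-e^{i\Phi_i}\sum_{|j-i|\le p}g_j(t_i)\,u^{(\nu)}_j . \tag{4.2}
$$

The weights are

$$
c_j=\sum_{\nu=0}^{N_s-1}u_j^{(\nu)},\qquad N_s=\lceil2P/3\rceil-2. \tag{4.3}
$$

Only values at the real nodes in $D$ are used. For $q=2$ these are $H$, $\Phi$, $F$ and $\dot F$, which is one derivative fewer than Eq. (2.4) needs.

Our main result is the following. *Under conditions (i)–(iii), the weights satisfy $|c_j|\le8A/7$, and for every $t=\mathcal T(z)$ in $I$,*

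$$
\Big|h(t)-\sum_{j\ {\rm near}\ z}c_j\,g_j(t)\Big|\le\delta_PA,\qquad \delta_P=200\sqrt P\;4^{-P}. \tag{4.4}
$$

*The sum runs over the $P$ integers nearest $z$.* For example, $\delta_{11}<1.6\times10^{-4}$ and $\delta_{15}<7.3\times10^{-7}$.

To prove this, we first show that the iteration reproduces the voice at the nodes. We then show that the error between nodes is almost the same. Both steps treat the center of a note as a complex variable.

Appendix A shows that, for $z$ and $z+x$ in $D$ with $|x|\le(P+1)/2$,

$$
e^{i\Phi_z}\,g_{z+x}(t_z)=\gamma(x)\,e^{E(z,x)},\qquad |E(z,x)|\le\frac{2\pi|x|^2}{9P}, \tag{4.5}
$$

where $E$ is holomorphic. For a holomorphic function $u$, define

$$
(Ku)(z)=\sum_{|j|\le p}\gamma(j)\,e^{E(z,j)}\,u(z+j). \tag{4.6}
$$

Equation (4.2) is the relation $u^{(\nu+1)}=(1-K)u^{(\nu)}$, evaluated at the integers.

Let $\|u\|_r$ be the supremum of $|u|$ on $D(r)$, with $P/2\le r\le P^2/3$. For $z\in D(r-P/2)$, the symmetry of $\gamma$ gives

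$$
(Ku-u)(z)=\sum_j\gamma(j)\big[e^{E(z,j)}-1\big]u(z+j)+\sum_j\gamma(j)\,v(j)+\Big[\sum_j\gamma(j)-1\Big]u(z), \tag{4.7}
$$

where $v(x)=\tfrac12[u(z+x)+u(z-x)]-u(z)$.

The function $v$ has a double zero at $x=0$, and $|v|\le2\|u\|_r$ for $|x|\le P/2$. The Schwarz lemma then gives $|v(j)|\le8j^2\|u\|_r/P^2$. By Eq. (4.5) and the sums in Appendix B, the three terms of Eq. (4.7) are at most $0.061$, $2/(\pi P)$ and $10^{-6}$ times $\|u\|_r$. Since $P\ge11$,

$$
\|(1-K)u\|_{r-P/2}\le\tfrac18\|u\|_r. \tag{4.8}
$$

Thus $|u^{(\nu)}|\le8^{-\nu}A$ on $D(P^2/3-\nu P/2)$. Because $N_s\le(2P-4)/3$, the function $c=\sum_{\nu<N_s}u^{(\nu)}$ is holomorphic on $D(7P/6)$, where it obeys $|c|\le8A/7$. The sum defining $Kc$ telescopes, and on $Z$ we have

$$
|Kc-H|=|u^{(N_s)}|\le8^{-N_s}A\le64\cdot4^{-P}A. \tag{4.9}
$$

Now take any $z\in Z$, and let $z+\theta$ be the nearest integer. Put $\varphi(x)=e^{E(z,x)}c(z+x)$. By Eq. (4.5), the sum in Eq. (4.4) equals $e^{-i\Phi_z}\Sigma_\theta$, where

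$$
\Sigma_\theta=\sum_{|j|\le p}\gamma(j+\theta)\,\varphi(j+\theta). \tag{4.10}
$$

Notice that $\Sigma_0=(Kc)(z)$.

Appendix C shows that shifting the grid changes this sum very little:

$$
|\Sigma_\theta-\Sigma_0|\le145\sqrt P\,4^{-P}\cdot\tfrac87A. \tag{4.11}
$$

Adding Eqs. (4.9) and (4.11) gives an error below $186\sqrt P\,4^{-P}A$. This proves Eq. (4.4), with a margin that we use below.

### C. An example

The constants are small enough to be useful. Consider the quadrupole chirp, with $\Phi_c-\Phi\propto(t_c-t)^{5/8}$ and $H\propto(t_c-t)^{-1/4}$. Take $q=2$ and $P=11$, and define the clock by $\Phi_c-\Phi=(-z)^3/1250$ for $z<0$.

Then $t_c-t\propto(-z)^{24/5}$, so

$$
|\Delta^3\Phi^{(3)}|=\frac{165}{512}\left(\frac{24}5\right)^3\frac1{1250}=\frac{35.64}{1250}<\frac{\kappa_2}{P^2},\qquad
\left|\frac1\Delta\frac{d\Delta}{dz}\right|=\frac{3.8}{|z|}. \tag{4.12}
$$

Condition (iii) holds everywhere, and condition (ii) holds for $|z|\ge456$.

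Follow the chirp from $2\times10^5$ to $2\times10^4$ cycles before $t_c$. This gives $Z\simeq[-1162.4,-539.6]$, so $|z|>499$ on $D$. We may take $A$ to be $1.1$ times the peak amplitude on $I$. At most 635 notes then reproduce all $180{,}000$ cycles to within $1.8\times10^{-4}$ of that peak.

## V. Frequency-domain description

### A. The transform

Let $J$ be the number of notes that appear in Eq. (4.4) for some $t\in I$. Call note $j$ *interior* if $[j-P/2,\,j+P/2]\subset Z$. The others, at most $2P$ of them, are *edge* notes. Our frequency-domain voice is

$$
\tilde h_P(f)=\sum_jc_j\,\tilde g_j(f), \tag{5.1}
$$

where interior notes are transformed over the whole real line and edge notes over $I$.

For $q=2$, define $\alpha_j=4\pi/(P\Delta_j^2)+2\pi i\dot F_j$ and $k_j=2\pi(f-F_j)$. Completing the square gives

$$
\tilde g_j(f)=\sqrt{\frac{4\pi}{P\alpha_j}}\;\exp\left[i(2\pi ft_j-\Phi_j)-\frac{k_j^2}{2\alpha_j}\right]W_j(f). \tag{5.2}
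$$

Here $W_j=1$ for an interior note. For an edge note,

$$
W_j=\tfrac12\big[{\rm erf}\,\zeta_j(t_b)-{\rm erf}\,\zeta_j(t_a)\big],\qquad
\zeta_j(t)=\sqrt{\frac{\alpha_j}2}\left(t-t_j-\frac{ik_j}{\alpha_j}\right). \tag{5.3}
$$

Since ${\rm Re}\,\alpha_j>0$, these expressions are never singular.

For $q=3$, let $b_j=2\pi\ddot F_j$, and let $\lambda_j$ be the real cube root of $2/b_j$. Shifting the integration variable by $i\alpha_j/b_j$ removes the quadratic term. An interior note then has

$$
\tilde g_j(f)=2\pi|\lambda_j|\sqrt{\frac2P}\,\exp\left[i(2\pi ft_j-\Phi_j)+\frac{\alpha_j^3}{3b_j^2}-\frac{k_j\alpha_j}{b_j}\right]{\rm Ai}\!\left[\lambda_j\left(\frac{\alpha_j^2}{2b_j}-k_j\right)\right]. \tag{5.4}
$$

If $b_j=0$, Eq. (5.2) applies instead. Cubic edge notes require incomplete Airy integrals. At $k_j=0$, Eq. (5.4) reduces to the integral from which Ref. [1] derives Eq. (2.4), but with its Gaussian regulator kept finite.

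### B. The error bound

Let $\bar T=\max(T,\sum_j\Delta_j)$. *Under conditions (i)–(iii),*

$$
\sup_f|\tilde h-\tilde h_P|\le\delta_PA\bar T,\qquad
\|\tilde h-\tilde h_P\|\le\big(\delta_P+2\sqrt J\,4^{-P}\big)A\sqrt{\bar T}. \tag{5.5}
$$

To see this, observe that $\tilde h_P$ is the exact transform of the sum in Eq. (4.4), plus a tail from each note. The tail of note $j$ lies outside the interval from $\mathcal T(j-P/2)$ to $\mathcal T(j+P/2)$. By Eq. (A2), it therefore lies in the region $|t-t_j|\ge0.487P\Delta_j$.

On the real axis, $|g_j|$ is simply the Gaussian envelope. We have ${\rm erfc}\,x\le e^{-x^2}$ and $2\pi(0.487)^2>\ln4$, so

$$
\int_{\rm tail}|g_j|\,dt\le4^{-P}\Delta_j,\qquad
\int_{\rm tail}|g_j|^2dt\le P^{-1/2}\,4^{-2P}\Delta_j. \tag{5.6}
$$

The first inequality, with the margin in Eq. (4.4), gives the supremum bound. By the triangle and Cauchy–Schwarz inequalities, the tails together have norm at most $\sqrt{J\bar T}\,4^{-P}A$. Plancherel's theorem then gives the norm bound, with one of the two $\sqrt J$ terms to spare.

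The spare term pays for truncation in frequency. For $q=2$, keep each interior note only in a band centered on $F_j$, of full width

$$
w_j=\sqrt{4/\Delta_j^2+P^2\dot F_j^2\Delta_j^2}. \tag{5.7}
$$

By Eq. (5.2), this discards a fraction ${\rm erfc}\sqrt{\pi P}\le4^{-2P}$ of the note's squared norm, which is $P^{-1/2}\Delta_j$. The norm bound in Eq. (5.5) therefore still holds.

These widths satisfy $\sum_jw_j\le P\sum_j|\dot F_j|\Delta_j+2\sum_j\Delta_j^{-1}$. The first term is a Riemann sum for $P$ times the total variation of $F$. The second vanishes as $\varepsilon\to0$ for the clock chosen below. On average, then, about $P$ Gaussians replace each Bessel function in Eq. (2.4), in addition to the edge notes.

### C. Scaling with the mass ratio

Suppose that $\hat H$ and $\hat\Phi$ in Eq. (2.3) are holomorphic within a fixed distance $\rho$ of $\varepsilon I$. In that region, $|\Phi^{(q+1)}|\le\beta$ with $\beta=O(\varepsilon^q)$. Conditions (i)–(iii) hold for the uniform clock

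$$
\Delta=\min\left\{\left(\frac{\kappa_q}{\beta P^q}\right)^{1/(q+1)},\ \frac{3\rho}{\varepsilon P^2}\right\}. \tag{5.8}
$$

This gives $\bar T=O(T)$ and

$$
J\le\frac T\Delta+P+1=O\!\left(\varepsilon^{-1/(q+1)}P^{q/(q+1)}+P^2\right). \tag{5.9}
$$

Since $\|h\|$ is a fixed multiple of $A\sqrt T$, Eq. (5.5) gives relative error $\delta$ with $P=O(\ln(1/\varepsilon\delta))$. For $q=2$, this proves Eq. (1.1). One may instead take $P\propto\varepsilon^{-1/4}$. Then $O(\varepsilon^{-1/2})$ quadratic notes give an error $O(e^{-c\,\varepsilon^{-1/4}})$ for some $c>0$.

Voices need not be analytic, for example when they are built from splines. Suppose only that $\hat H\in C^s$ and $\hat\Phi\in C^{s+q+1}$, and extend both to compactly supported functions. Convolve them with $\chi(\cdot/\rho)/\rho$, where $\chi$ is real and its Fourier transform is smooth, compactly supported, and equal to one near zero.

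The smoothed functions are entire. Within distance $\rho$ of the real axis, $A$ and $\beta/\varepsilon^q$ are bounded independently of $\rho$. All positive moments of $\chi$ vanish, so Taylor's theorem shows that smoothing changes $h$ by $O(\rho^s+\rho^{s+q+1}/\varepsilon)$.

Choose $\rho$ to make the two entries in Eq. (5.8) equal, and expand the smoothed voice. The added error is $O(\varepsilon^{s/(q+1)})$, up to powers of $P$. For quadratic notes, even $s=1$ gives a mismatch of order $\varepsilon^{2/3}$, up to logarithms. This is below the floor (3.3).

### D. Multiple voices

A clock that satisfies conditions (i)–(iii) for every retained voice can be shared by all of them. The errors add, so Eqs. (4.4) and (5.5) hold for the full waveform with $A$ replaced by the sum of the voices' bounds.

The proof uses no other property of $H$ and $\Phi$. Post-adiabatic corrections and a slowly varying detector response can be included in these functions whenever the conditions remain satisfied.

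## VI. Optimality and cost

### A. How many notes are needed

Consider any approximation of the form

$$
h'(t)=\sum_{j=1}^Ja_j(t)\,e^{-i\Psi_j(t)}, \tag{6.1}
$$

where each $\Psi_j$ is a real polynomial of degree at most $q\ge1$. Write $\|a\|_V$ for the supremum of $|a|$ plus the total variation of $a$. We allow envelopes of any shape and width, requiring only that $\|a_j\|_V\le B$, with $B$ independent of $\varepsilon$. This excludes cancellations between arbitrarily large terms.

We use van der Corput's lemma (Ref. [18], Chap. VIII, Sec. 1.2). If $\psi$ is real and smooth, and $|\psi^{(\nu)}|\ge\beta_-$ on an interval for some $\nu\ge2$, then

$$
\left|\int a\,e^{i\psi}dt\right|\le C_\nu\,\beta_-^{-1/\nu}\,\|a\|_V , \tag{6.2}
$$

where $C_\nu$ depends only on $\nu$.

Take a smooth voice of the form (2.3), for which $\hat H\hat\Phi^{(q+1)}$ is not identically zero. There is then a subinterval $I'$, of length proportional to $1/\varepsilon$, on which $H\ne0$ and $|\Phi^{(q+1)}|\ge\beta_-\propto\varepsilon^q$.

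If the relative error on $I$ is below a small enough constant, then $\|h-h'\|_{I'}\le\frac12\|h\|_{I'}$. This implies $|\langle h,h'\rangle_{I'}|\ge\frac12\|h\|_{I'}^2$. Subtracting $\Psi_j$ does not change $\Phi^{(q+1)}$, so Eq. (6.2) applies to each term of the inner product. Hence

$$
J\ \ge\ \frac{\beta_-^{1/(q+1)}\int_{I'}|H|^2dt}{2\,C_{q+1}\,B\,\|H\|_V}\ \propto\ \varepsilon^{-1/(q+1)}. \tag{6.3}
$$

The truncated notes in Eq. (4.4) have $B\le1.5A$. At fixed accuracy, Eqs. (5.9) and (6.3) therefore agree up to a constant factor. The exponents $1/3$ and $1/4$ are optimal.

The case $q=1$ covers expansions in windowed sinusoids, including short Fourier transforms and the Wilson basis of Refs. [8,9]. For a normalized window $\omega_0$, a coefficient is at most of order $A\int|\omega_0|\,dt$. The product $\|\omega_0\|_V\int|\omega_0|\,dt$ is invariant under rescaling of time, so $B$ is bounded. No choice of window length can bring these expansions below order $\varepsilon^{-1/2}$ terms.

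### B. Matched filtering

Let $d(t)$ be the noise-weighted data, so that the overlap with a voice is $\int_Id\,h\,dt$. Consider a family of voices that share the interval $I$ and the bounds $\beta$ and $\rho$, and that have $F=O(1)$ and $\dot F=O(\varepsilon)$.

Use the clock (5.8) with $q=2$, and put $W=P\Delta/2$. For each node, tabulate

$$
\mathcal D_j(F,\dot F)=\int_{|s|<W,\ t_j+s\in I}d(t_j+s)\,\gamma(s/\Delta)\,e^{-i(2\pi Fs+\pi\dot Fs^2)}ds . \tag{6.4}
$$

Use steps $1/(2\pi W)$ in $F$ and $1/(\pi W^2)$ in $\dot F$. The table does not depend on the template. We estimate the overlap by

$$
\sum_jc_j\,e^{-i\Phi_j}\,\mathcal D_j(F_j,\dot F_j), \tag{6.5}
$$

obtaining each $\mathcal D_j$ by centered $2P$-point Lagrange interpolation in both variables.

In units of either step, the exponential in Eq. (6.4) has all derivatives bounded by one. Its interpolation error in one variable is thus at most

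$$
\frac{\left[\frac12\cdot\frac32\cdots\left(P-\frac12\right)\right]^2}{(2P)!}=\binom{2P}P16^{-P}\le4^{-P}. \tag{6.6}
$$

The exponential factorizes, so the error in two variables is at most $3\cdot4^{-P}$.

The envelopes sum to less than $1.001$ at each time (Appendix B). Interpolation therefore changes the template by less than $4\cdot4^{-P}A$, which fits within the margin of Eq. (4.4). We conclude that Eq. (6.5) has error at most $\delta_PA\int_I|d|\,dt$.

Computing the weights and reading the table each take $O(JP^2)$ operations. Up to logarithms, the cost per voice is $O(\varepsilon^{-1/3})$. To the same accuracy, the table has $\varepsilon^{-1/3}\cdot\varepsilon^{-2/3}\cdot\varepsilon^{-1/3}=\varepsilon^{-4/3}$ entries, counting nodes, frequencies and chirp rates. No nearby reference waveform is needed.

## VII. Conclusion

We have shown that the extended SPA leaves a mismatch at least of order $\varepsilon^{1/3}$ in a turning voice, and that it is singular for some Kerr inspirals. Decomposing the voices into notes removes both problems. Equation (5.1) converges exponentially in the number of overlapping notes, with a bound that does not depend on how many turning points there are or where they lie. The number of notes has the optimal scaling with mass ratio.

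These bounds concern the representation of given amplitudes and phases. They do not reduce the physical error of the adiabatic approximation, and they do not extend the waveform through plunge. The voice must also be known for a short time beyond each end of $I$.

The gain in matched filtering is asymptotic. It carries a factor $P^2$, uses a table larger than the data, and does not accelerate the template's norm. An implementation is needed to find the mass ratios at which it is faster than existing methods. A natural first test would be to replace Eq. (2.4) by Eq. (5.1) for the turning voices of an existing model.

## Appendix A: Local form of a note

Let $z$ and $z+x$ lie in $D$, with $|x|\le(P+1)/2$. Since $D$ is convex, it contains the segment between them. Define

$$
\varrho(z,x)=\frac{\mathcal T(z+x)-\mathcal T(z)}{x\,\Delta(z+x)}=\int_0^1\frac{\Delta(z+sx)}{\Delta(z+x)}\,ds. \tag{A1}
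$$

By condition (ii), the logarithm of the integrand has modulus at most $(1-s)/20$. Convexity of the exponential then gives

$$
|\varrho-1|\le\tfrac12\big(e^{1/20}-1\big)<0.0257,\qquad|1-\varrho^2|<0.053. \tag{A2}
$$

Equation (4.1) gives the identity in Eq. (4.5), with $E=2\pi x^2(1-\varrho^2)/P+iR$. Here $R$ is the Taylor remainder of the phase:

$$
R=\frac1{q!}\int_x^0\big[\mathcal T(z)-\mathcal T(z+y)\big]^q\,\Phi^{(q+1)}_{z+y}\,\Delta_{z+y}\,dy. \tag{A3}
$$

The bracket has modulus at most $1.0257\,|y\,\Delta_{z+y}|$. Using condition (iii) and $|x|\le6P/11$,

$$
|R|\le\frac{1.0257^q\,\kappa_q}{(q+1)!}\left(\frac6{11}\right)^{q-1}\frac{|x|^2}P<0.34\,\frac{|x|^2}P \tag{A4}
$$

for both $q=2$ and $q=3$. Since $2\pi(0.053)+0.34<2\pi/9$, the bound in Eq. (4.5) follows.

## Appendix B: Gaussian sums

With all sums running over the integers, Poisson summation gives

$$
\begin{aligned}
\sum_j\gamma(j+\theta)&=\sum_ke^{-\pi Pk^2/2}\,e^{2\pi ik\theta},\\
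\sum_j\gamma(j)\,e^{2\pi j^2/9P}&=\sqrt{9/8}\,\sum_ke^{-9\pi Pk^2/16},\\
\sum_jj^2\gamma(j)&=\frac P{4\pi}\sum_k(1-\pi Pk^2)\,e^{-\pi Pk^2/2}.
\end{aligned} \tag{B1}
$$

For $P\ge11$, the first sum is within $10^{-7}$ of one, and it exceeds one when $\theta=0$. The second is below $1.061$. The third is at most $P/4\pi$, because its terms with $k\ne0$ are negative.

The terms of $\sum_j\gamma(j)$ with $|j|>p$ start below $e^{-\pi P/2}$ and fall by at least $e^{-2\pi}$ at each step. Together they contribute less than $10^{-7}$. Therefore

$$
\sum_{|j|\le p}\gamma(j)\big(e^{2\pi j^2/9P}-1\big)<0.061,\qquad
\sum_{|j|\le p}j^2\gamma(j)\le\frac P{4\pi},\qquad
\Big|\sum_{|j|\le p}\gamma(j)-1\Big|<10^{-6}. \tag{B2}
$$

## Appendix C: Shifting the grid

We use the standard contour method for the trapezoidal rule [19]. Let $\varphi$ be holomorphic for $|x|\le(P+1)/2$, normalized so that $|\varphi(x)|\le e^{2\pi|x|^2/9P}$. Put $G=\gamma\varphi$, and take $|\theta|\le1/2$.

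Let $C_\pm$ be the upper and lower halves of the circle $|x-\theta|=P/2$, both traversed from left to right. The circle encloses exactly the points $\theta+j$ with $|j|\le p$. Applying the residue theorem to $G(x)\cot\pi(x-\theta)$ gives

$$
\Sigma_\theta-\int_{\theta-P/2}^{\theta+P/2}G\,dx=\sum_\pm\int_{C_\pm}\frac{G(x)\,dx}{e^{\mp2\pi i(x-\theta)}-1}. \tag{C1}
$$

Write $\eta={\rm Im}\,x$. On the circle, $|x|\ge(P-1)/2$ and $|\eta|\le P/2$. Since $4\pi/9>\ln4$,

$$
|G|\le\sqrt{\frac2P}\,\exp\left(-\frac{16\pi|x|^2}{9P}+\frac{4\pi\eta^2}P\right)\le\sqrt{\frac2P}\;4^{2-P}\,e^{2\pi|\eta|}. \tag{C2}
$$

The denominator in Eq. (C1) has modulus $e^{2\pi|\eta|}\,|1-e^{\pm2\pi i(x-\theta)}|$. If $|{\rm Re}(x-\theta)|\ge P/2-1/4$, the last exponential has nonpositive real part, because $P$ is odd. Otherwise $\eta^2>P/4-1/16>1$, and that exponential has modulus below $e^{-2\pi}$. In both cases, the denominator exceeds $0.998\,e^{2\pi|\eta|}$.

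The circle has length $\pi P$. The right-hand side of Eq. (C1) is therefore at most $71.3\sqrt P\,4^{-P}$ in modulus.

The real integrals for offsets $\theta$ and $0$ differ on a set of length at most one. On this set $|x|\ge(P-1)/2$, so $|G|\le\sqrt{2/P}\,4^{2-P}\le2.1\sqrt P\,4^{-P}$. Combining these estimates,

$$
|\Sigma_\theta-\Sigma_0|\le(2\times71.3+2.1)\sqrt P\,4^{-P}<145\sqrt P\,4^{-P}. \tag{C3}
$$

Restoring the factor $8A/7$ in the normalization of $\varphi$ gives Eq. (4.11).
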